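\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}
\newcommand{\ttt}{\mathbf t}
\newcommand{\vvv}{\mathbf v}
\newcommand{\xxx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Char}{\mathbf{Char}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Equidistribution of Gauss sums with large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

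\begin{abstract}
Rojas-Le\'on proved that the Gauss sums attached to $n$ monomials in $r$ multiplicative characters of $\Fq$ are jointly equidistributed, provided that the exponents are bounded and a linear independence hypothesis holds. We extend this to exponents of size $o(\sqrt q)$, which is the best possible range, and to exponents of any size that are far from proportional modulo $q-1$. In these ranges we obtain a necessary and sufficient condition for equidistribution. Without either restriction, we show that a Gauss sum is uncorrelated with any prescribed function of the characters for all but $q^{o(1)}$ of the exponent vectors prime to $q-1$. In particular, $G(\chi)$ and $G(\chi^a)$ are jointly equidistributed for all but $q^{o(1)}$ units $a$ modulo $q-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\Fq$ have characteristic $p$, let $X$ be the character group of $k^\times$, and put $\psi(t)=\exp(2\pi i\,\mathrm{Tr}_{k/\mathbb F_p}(t)/p)$. For $\chi\in X$ we write
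$$
G(\chi)=-\sum_{t\in k^\times}\chi(t)\psi(t),\qquad g(\chi)=G(\chi)/|G(\chi)|.
$$
Thus $g(\one)=1$, and $g(\chi)=q^{-1/2}G(\chi)$ for $\chi\neq\one$. We will use the classical identities \cite[Theorems 1.1.4 and 11.3.5]{BEW}
\begin{equation}\label{elem}
G(\chi)G(\bar\chi)=\chi(-1)q\quad(\chi\neq\one),\qquad G(\chi^p)=G(\chi),
\end{equation}
\begin{equation}\label{hd}
G(\chi^d)=\chi(d^d)\prod_{\epsilon^d=\one}\frac{G(\chi\epsilon)}{G(\epsilon)}\qquad(d\mid q-1).
\end{equation}

Suppose given non-zero $\aaa_1,\dots,\aaa_n\in\ZZ^r$, characters $\eta_1,\dots,\eta_n\in X$ and points $\ttt_1,\dots,\ttt_n\in(k^\times)^r$. Let $T=X^r$, write $\chi^\aaa=\chi_1^{a_1}\cdots\chi_r^{a_r}$ for $\chi\in T$, and set
$$
\Phi(\chi)=\big(\chi(\ttt_1)g(\eta_1\chi^{\aaa_1}),\dots,\chi(\ttt_n)g(\eta_n\chi^{\aaa_n})\big)\in(S^1)^n.
$$
We are interested in the distribution of $\Phi(\chi)$ as $\chi$ runs over the set $S\subseteq T$, assumed non-empty, on which all $\eta_i\chi^{\aaa_i}$ are non-trivial. Denoting averages by $\EE$, its Weyl sums are
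$$
\Sigma(\ccc)=\EE_{\chi\in S}\,\Phi(\chi)^\ccc,\qquad\ccc\in\ZZ^n.
$$
We put $\|\ccc\|=\sum_i|c_i|$ and $A=\max_{i,j}|a_{ij}|$.

The equidistribution of a single Gauss sum follows from Deligne's estimate for Kloosterman sums \cite{Ka80}, and Katz \cite[Theorem 9.5]{Ka88} treated the case $r=1$, $\aaa_i=1$. Quantitative results for Jacobi sums, which also involve only exponents $0$ and $1$, can be found in \cite{KZ,LZZ,Xi,LZ}. General monomials were considered by Rojas-Le\'on. He proved equidistribution under a linear independence hypothesis, first for fixed data over the extensions of $k$ \cite[Theorem 1]{RL}, and then for varying fields and data with $A$ bounded \cite[Theorem 4]{RL}. His estimate for $\Sigma(\ccc)$ has the shape $(CA)^{\|\ccc\|}q^{-1/2}$, so it does not allow $A$ to be any fixed power of $q$. The purpose of this article is to treat large exponents.

Some notation is needed for the first result. For a tuple $\bbb$ of integers, let $d(\bbb)$ be the greatest common divisor of $q-1$ and its coordinates. If $\bbb\in\ZZ^r$, this is the index in $X$ of $Y_\bbb=\{\chi^\bbb\mid\chi\in T\}$. We measure how far $\bbb$ and $\bbb'$ are from being proportional modulo $q-1$ by
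$$
\rho(\bbb,\bbb')=\frac{|\{(\chi^\bbb,\chi^{\bbb'})\mid\chi\in T\}|}{\min(|Y_\bbb|,|Y_{\bbb'}|)}.
$$
If $|Y_\bbb|\geq|Y_{\bbb'}|$, this is the order of the group $\{\chi^\bbb\mid\chi^{\bbb'}=\one\}$. Taking $\chi_j=\xi^{b'_l}$, $\chi_l=\xi^{-b'_j}$ and the other coordinates trivial, we see that this group contains $\xi^{b_jb'_l-b_lb'_j}$ for every $\xi\in X$. Hence, if $\bbb\wedge\bbb'$ is the tuple of $2\times2$ minors,
\begin{equation}\label{minors}
\rho(\bbb,\bbb')\geq(q-1)/d(\bbb\wedge\bbb').
\end{equation}

Choose any \emph{decomposition} $\aaa_i\equiv\mu_i\bbb_i\pmod{q-1}$ with $\mu_i\in\ZZ\setminus\{0\}$ and $\bbb_i\in\ZZ^r$. One may always take $\mu_i=1$. In the \emph{standard} decomposition, which is the one used in \cite{RL}, we have $\aaa_i=\mu_i\bbb_i$, the coordinates of $\bbb_i$ are coprime, and the first non-zero one is positive. A \emph{block} is a maximal set of indices $i$ sharing the same $\bbb_i$. Let $\nu_i$ be the prime to $p$ part of $|\mu_i|$, and put
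$$
\theta=\max\Big(\max_i\frac{\nu_i\,d(\bbb_i)}{\sqrt q},\ \max_{\bbb_i\neq\bbb_j}\frac{\nu_i}{\rho(\bbb_i,\bbb_j)}\Big).
$$
The size of the $\bbb_i$ plays no role in $\theta$.

Let $\Char_k$ be the direct limit, under composition with the norm, of the groups of multiplicative characters of the finite extensions of $k$. It is isomorphic to the group of roots of unity of order prime to $p$. Define
$$
\vvv_i=\sgn(\mu_i)\sum_{\zeta^{\mu_i}=\eta_i}[\zeta]\in\ZZ[\Char_k],\qquad w_i=\sgn(\mu_i)\nu_i\in k^\times,
$$
and write $w^\aaa=(w^{a_1},\dots,w^{a_r})$. The \emph{lattice of relations} is
$$
L=\Big\{\ccc\in\ZZ^n\ \Big|\ \sum_{i\in I}c_i\vvv_i=0\text{ for every block }I,\quad\prod_{i=1}^n(\ttt_iw_i^{\aaa_i})^{c_i}=\one\Big\}.
$$

\begin{theorem}\label{main}
If $\ccc\in L$, then $\Phi(\chi)^\ccc$ is constant on $S$. If $\ccc\notin L$, then
$$
|\Sigma(\ccc)|\ll_n(\|\ccc\|\,\theta)^{2^{1-n}}.
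$$
\end{theorem}

So $\Phi(S)$ lies in one coset of the closed subgroup of $(S^1)^n$ annihilated by $L$, and for small $\theta$ its distribution is close to the Haar measure of that coset. In the next three corollaries $n$ is fixed, while $k$ and all the other data vary along a sequence with $q\to\infty$.

\begin{corollary}\label{criterion}
Suppose that $\theta\to0$. This holds for the standard decomposition whenever $A=o(\sqrt q)$. Then the $\Phi(\chi)$, $\chi\in S$, become equidistributed in $(S^1)^n$ if and only if every non-zero $\ccc\in\ZZ^n$ belongs to $L$ for only finitely many terms of the sequence.
\end{corollary}

\begin{proof}
Apply Weyl's criterion. In the standard decomposition $d(\bbb_i)=1$, and for $\bbb_i\neq\bbb_j$ the tuple $\bbb_i\wedge\bbb_j$ is non-zero, with entries bounded by $2A^2/\nu_i$. So \eqref{minors} gives $\theta\leq\max(A/\sqrt q,\,2A^2/(q-1))$.
\end{proof}

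The hypothesis of \cite{RL} is that the $\vvv_i$ in each block are linearly independent. It implies $L=0$, so Theorems 1 and 4 of \cite{RL} hold for $A=o(\sqrt q)$. We will see that they fail in the range $A\leq\delta\sqrt q$ for every $\delta>0$. For fixed data, the limit group can also be obtained from \cite[Proposition 1]{RL} and the general theory of \cite{FFK}.

When the exponents are far from proportional, no bound on their size is needed.

\begin{corollary}\label{anysize}
If $d(\aaa_i)=o(\sqrt q)$ for all $i$ and $d(\aaa_i\wedge\aaa_j)=o(q)$ for all $i\neq j$, then the $\Phi(\chi)$ become equidistributed in $(S^1)^n$. In particular, for arbitrary integers $a_i$ depending on $q$, the points
$$
\big(g(\chi_1\chi_2^{a_1}),\dots,g(\chi_1\chi_2^{a_n})\big)
$$
become equidistributed if and only if $\gcd(a_i-a_j,q-1)=o(q)$ for all $i\neq j$.
\end{corollary}

\begin{proof}
Take $\mu_i=1$ and $\bbb_i=\aaa_i$. Eventually every block has one element, so $L=0$, and $\theta\to0$ by \eqref{minors}. For the necessity in the last statement, note that $\chi_2^{a_i}=\chi_2^{a_j}$ for $\gcd(a_i-a_j,q-1)$ characters $\chi_2$.
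\end{proof}

\begin{corollary}
Let $H\subseteq X^n$ be a subgroup, with projections $H_i\subseteq X$ and $H_{ij}\subseteq X^2$. Suppose that $|H_i|/\sqrt q\to\infty$ for all $i$, and that $|H_{ij}|/\min(|H_i|,|H_j|)\to\infty$ for all $i\neq j$. Then $(g(\chi_1),\dots,g(\chi_n))$ becomes equidistributed as $(\chi_1,\dots,\chi_n)$ runs over any coset of $H$.
\end{corollary}

\begin{proof}
The group $H$ is generated by $n$ elements, so it is the image of $X^n$ under a map $\chi\mapsto(\chi^{\aaa_i})_i$. With $\mu_i=1$ we again have $\theta\to0$ and eventually $L=0$. The complement of $S$ is negligible by \eqref{ST} below.
\end{proof}

In the range $A\leq\sqrt q$ we can give an estimate for the Weyl sums whose dependence on $A$ and $q$ is optimal. Discrepancy will always be taken with respect to products of arcs.

\begin{theorem}\label{small}
For the standard decomposition and every $\ccc\notin L$,
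$$
|\Sigma(\ccc)|\ll_n\|\ccc\|\,A/\sqrt q.
$$
If $L=0$ and $A\leq\sqrt q/2$, the discrepancy of $(\Phi(\chi))_{\chi\in S}$ is
$$
\ll_n A^{1/2}q^{-1/4}\big(\log(\sqrt q/A)\big)^{(n-1)/2}.
$$
\end{theorem}

These results leave out large exponents which are proportional modulo $q-1$. The basic example is the pair $(g(\chi),g(\chi^a))$ for a typical unit $a$. However one decomposes $(1,a)$, the hypergeometric sheaves involved have rank $\gg\sqrt q$, and Deligne's theorem gives nothing. Our last theorem shows that the exceptional exponents are nevertheless very few. For $0<\varepsilon\leq1$ put
$$
\Omega(\varepsilon)=\exp\sqrt{\log q\cdot\log(2/\varepsilon)},
$$
so that $\Omega(\varepsilon)=q^{o(1)}$ whenever $\varepsilon=q^{-o(1)}$.

\begin{theorem}\label{large}
There is a constant $C=C(r)$ with the following property. Let $\eta\in X$, let $F:T\to\CC$ be any function with $|F|\leq1$, let $0<\varepsilon\leq1$, and let $d$ be a divisor of $q-1$ with $48d\leq\varepsilon^5\sqrt q$. Then, with at most $d\,\Omega(\varepsilon)^C$ exceptions, every $\aaa\in(\ZZ/(q-1))^r$ with $d(\aaa)=d$ satisfies
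$$
\big|\EE_{\chi\in T}\,g(\eta\chi^\aaa)^cF(\chi)\big|<\varepsilon\quad\text{for all integers $c$ with }1\leq|c|\leq1/\varepsilon.
$$
\end{theorem}

\begin{corollary}\label{almostall}
Let $n\geq2$, and let the $\eta_i$ and $\ttt_i$ be given. Let $\mathcal A_1,\dots,\mathcal A_n$ be non-empty sets of classes $\aaa\in(\ZZ/(q-1))^r$ with $d(\aaa)=1$, and let $0<\delta\leq1$. The proportion of $(\aaa_1,\dots,\aaa_n)\in\mathcal A_1\times\dots\times\mathcal A_n$ for which $(\Phi(\chi))_{\chi\in S}$ has discrepancy greater than $\delta$ is at most
$$
\Omega(\delta)^{C}\big/\min_{i\geq2}|\mathcal A_i|,\qquad C=C(n,r).
$$
\end{corollary}

For instance, $(g(\chi),g(\chi^a))$ has discrepancy at most $\delta$ for all but $\exp(O_\delta(\sqrt{\log q}))$ units $a$. If each $\mathcal A_i$ consists of all classes with $d(\aaa)=1$, equidistribution holds outside a proportion $q^{-r+o(1)}$ of the tuples. The exponent $r$ is optimal, because the tuples with $\aaa_1=\aaa_2$ are exceptional when $\eta_1=\eta_2$ and $\ttt_1=\ttt_2$.

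One would like to know the exceptions exactly. For $r=1$ and units $a_i$, it is natural to expect that they all come from congruences $ua_i\equiv vp^la_j\pmod{q-1}$ with $i\neq j$ and small non-zero $u,v$. We do not prove this: Theorem \ref{large} bounds the number of exceptions but does not locate them.

Unlike \cite{RL}, we use sheaves only on the one-dimensional torus. What we need from Katz's theory is collected in Section \ref{review}. Theorem \ref{main} is proved in Section \ref{proofmain} by the repeated Cauchy--Schwarz argument familiar from the work of Gowers \cite{Go}, and Theorem \ref{small} in Section \ref{proofsmall} by freezing all variables but one. Theorem \ref{large} and Corollary \ref{almostall} are proved in Section \ref{prooflarge}. There we average over dilations by small primes, as in the Daboussi--K\'atai criterion \cite{Kt}, and take a high moment, as in Burgess's method \cite{Bu}. High moments of translates of Gauss sums were used in \cite{Xi,LZ}. The last section shows that the ranges are sharp.

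Throughout, $\ell\neq p$ is a prime, and $\bar{\mathbb Q}_\ell$ is identified with $\CC$ by a fixed isomorphism, to which weights refer.

\section{Hypergeometric sheaves on the one-dimensional torus}\label{review}

Let $\HH(\psi,\eta)=(\LL_\psi\otimes\LL_\eta)[1]$ on $\Gm$, where $\LL_\psi$ and $\LL_\eta$ are the Artin--Schreier and Kummer sheaves. It is pure of weight $1$, with trace function $-\psi\eta$. Convolution will mean multiplicative $!$-convolution, translates are multiplicative translates, and $[\mu]$ is the $\mu$-th power map. We use the following two facts, both over $\bar k$.

\smallskip
(H1) For $\mu>0$, the object $[\mu]_*\HH(\psi^{\pm1},\eta)$ is isomorphic to a translate of the convolution of the $\HH(\psi,\zeta)$ over all $\zeta\in\Char_k$ with $\zeta^\mu=\eta$. See \cite[8.9.1]{Ka90} and, for the $p$-part of $\mu$, \cite[4.3]{Ka88}. This is used in the same way in \cite[Section 3]{RL}.

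\smallskip
(H2) Let $\KK$ be a translate of the convolution of objects $\HH(\psi,\alpha_i)$, $1\leq i\leq e$, and $[-1]_*\HH(\bar\psi,\bar\beta_j)$, $1\leq j\leq e'$. If both lists are empty, $\KK$ is a skyscraper sheaf of rank one. If they are disjoint and not both empty, then $\KK=\mathcal F[1]$ for a middle extension sheaf $\mathcal F$ of generic rank $\max(e,e')$ \cite[8.4.2]{Ka90}. If $\zeta$ occurs in both lists, there is an exact sequence of perverse sheaves
$$
0\to\LL_\zeta[1]\to\KK\to\KK'\to0,
$$
where $\KK'$ is an object of the same kind with one copy of $\zeta$ removed from each list \cite[8.4.7]{Ka90}.

\smallskip
By a \emph{Gauss monomial} we mean an expression $f(\xi)=\prod_ig(\eta_i\xi^{\mu_i})^{c_i}$ in one variable $\xi\in X$, with $\eta_i\in X$, $c_i\in\ZZ$ and $\mu_i\in\ZZ\setminus\{0\}$. With $\nu_i,\vvv_i,w_i$ defined as in the introduction, its \emph{divisor} and \emph{length} are
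$$
\dv f=\sum_ic_i\vvv_i,\qquad\Lambda(f)=\sum_i|c_i|\nu_i.
$$
We call $\xi$ \emph{regular} if all $\eta_i\xi^{\mu_i}$ are non-trivial. The following proposition is a consequence of Katz's results. Estimates like its first part appear in \cite{Xi} for $\mu_i=1$, and in \cite[Lemma 4.1]{PSL} for odd exponents in characteristic $2$.

\begin{proposition}\label{onevar}
Let $f$ be a Gauss monomial.
\begin{enumerate}
\item If $\dv f\neq0$, then for every subgroup $Y\subseteq X$ of index $d$ and every character $\sigma$ of $Y$,
$$
|\EE_{\xi\in Y}\,\sigma(\xi)f(\xi)|\leq3d\,\Lambda(f)/\sqrt q.
$$
\item If $\dv f=0$, there is $\kappa\in S^1$ such that $f(\xi)=\kappa\,\xi\big(\prod_iw_i^{c_i\mu_i}\big)$ for all regular $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
After repeating and deleting factors, we may assume that $f$ has $n\geq1$ factors, all with $c_i=\pm1$. Put $\Lambda=\Lambda(f)$. Let $\KK$ be the convolution over $k$ of the objects $[c_i\mu_i]_*\HH(\psi^{c_i},\eta_i^{c_i})$, and let $K$ be its trace function. By \cite[3.3.1]{De}, $\KK$ is mixed of weights $\leq n$. The Mellin transform $\widehat K(\xi)=\sum_{x\in k^\times}\xi(x)K(x)$ is the product of the $G(\eta_i\xi^{\mu_i})$, conjugated when $c_i=-1$. So $q^{-n/2}\widehat K(\xi)=f(\xi)$ for regular $\xi$. There are at most $\Lambda$ other characters $\xi$, and for them $q^{-n/2}\widehat K(\xi)/f(\xi)\in(0,1)$.

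By (H1), $\KK$ is geometrically an object as in (H2). The roots of $\zeta^{\mu_i}=\eta_i$ go to the first list if $c_i\mu_i>0$, and to the second otherwise. Thus $e+e'=\Lambda$ and $\sum[\alpha_i]-\sum[\beta_j]=\dv f$.

(1) Cancelling common characters one at a time by (H2), we find that $\KK$ is a sheaf placed in degree $-1$, with stalks of dimension at most $\Lambda$. Its stalks have weights $\leq n-1$, so $|K(x)|\leq\Lambda q^{(n-1)/2}$. Since $\EE_{\xi\in X}\,\xi(t)\widehat K(\xi)=K(t^{-1})$, we obtain
$$
|\EE_{\xi\in X}\,\xi(t)f(\xi)|\leq\frac{\Lambda}{\sqrt q}+\frac{\Lambda}{q-1}\leq\frac{3\Lambda}{\sqrt q}\qquad(t\in k^\times).
$$
The average in the statement is the sum of $d$ such averages, one for each extension of $\sigma$ to $X$.

(2) Now the two lists cancel completely. By (H2), the cohomology sheaf of $\KK$ in degree $0$ is a rank one skyscraper at a single point $\lambda$, which must be $k$-rational. Let $\gamma$ be its Frobenius eigenvalue. The only other cohomology sheaf is geometrically an iterated extension of sheaves $\LL_\zeta$ with $\zeta^{\mu_i}=\eta_i$ for some $i$. If $\xi$ is a regular character of the degree $m$ extension $k_m$ of $k$, then $\zeta\xi\neq\one$ for all these $\zeta$, and so $\mathrm H_c^*(\mathbb G_{m,\bar k},\LL_{\zeta\xi})=0$. By the trace formula, the Mellin transform of $\KK$ over $k_m$ at $\xi$ is $\gamma^m\xi(\lambda)$. For $m=1$ this gives $f(\xi)=\kappa\xi(\lambda)$.

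To identify $\lambda$, take $m$ large and such that all the $\zeta$ are characters of $k_m^\times$. Over $k_m$, the identities \eqref{elem} and \eqref{hd} give
$$
g(\eta_i\xi^{\mu_i})=\kappa_i\,\xi(w_i)^{\mu_i}\prod_{\zeta^{\mu_i}=\eta_i}g(\zeta\xi)^{\sgn(\mu_i)}
$$
for regular $\xi$, with $\kappa_i$ independent of $\xi$. Put $\tau=\prod_iw_i^{c_i\mu_i}$. Since $\dv f=0$, it follows that $\xi(\lambda/\tau)$ is constant on the regular characters of $k_m^\times$. These are more than half of all characters, so $\lambda=\tau$.
\end{proof}

To check that divisors are non-zero, we fix an injective homomorphism $\varphi:\Char_k\to\CC^\times$. For $m\in\ZZ$, let $\varphi_m:\ZZ[\Char_k]\to\CC$ be the ring homomorphism with $\varphi_m([\zeta])=\varphi(\zeta)^m$.

\begin{lemma}\label{nonzero}
\begin{enumerate}
\item Let $D\in\ZZ[\Char_k]$ be non-zero and supported on at most $M$ characters. There is $1\leq m\leq M$ such that $D\prod_j([\xi_j]-1)\neq0$ for every finite family of characters $\xi_j$ with $\xi_j^m\neq\one$ for all $j$.
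\item For fixed $\eta$, the elements $\sum_{\zeta^u=\eta}[\zeta]$, where $u$ runs over the primes different from $p$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Vandermonde determinant, $\varphi_m(D)\neq0$ for some $1\leq m\leq M$. If $\xi_j^m\neq\one$, then also $\varphi_m([\xi_j]-1)\neq0$.

(2) The $u$-th roots of $\eta$ form a coset of a cyclic group of order $u$. So $\varphi_m$ is non-zero on their sum exactly when $u\mid m$. Applying $\varphi_u$ to a linear relation shows that the coefficient indexed by $u$ vanishes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For a function $F$ on an abelian group, write $\Delta_hF(x)=F(xh)\overline{F(x)}$. The following lemma is standard.

\begin{lemma}\label{cs}
Let $F_1,\dots,F_s:T\to\CC$ be bounded by $1$. Suppose that for each $j\geq2$ the function $F_j$ is invariant under a subgroup $N_j\subseteq T$. Then
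$$
|\EE_T\,F_1\cdots F_s|^{2^{s-1}}\leq\EE_{h_2\in N_2,\dots,h_s\in N_s}\,|\EE_T\,\Delta_{h_2}\cdots\Delta_{h_s}F_1|.
$$
\end{lemma}

\begin{proof}
This is trivial for $s=1$. For $s\geq2$ put $P=F_1\cdots F_{s-1}$. By the invariance of $F_s$ and the Cauchy--Schwarz inequality,
$$
|\EE_T\,PF_s|^2\leq\EE_{\chi\in T}|\EE_{h\in N_s}P(\chi h)|^2=\EE_{h\in N_s}\EE_T\,\Delta_hF_1\cdots\Delta_hF_{s-1}.
$$
Each $\Delta_hF_j$ is still $N_j$-invariant. Raise to the power $2^{s-2}$, and use convexity and induction.
\end{proof}

We turn to the theorem. The proportion of $\chi\in T$ with $\eta_i\chi^{\aaa_i}=\one$ is at most $d(\aaa_i)/(q-1)$, and $d(\aaa_i)\leq\nu_id(\bbb_i)$. So every $F:T\to\CC$ with $|F|\leq1$ satisfies
\begin{equation}\label{ST}
|\EE_SF-\EE_TF|\leq\frac{2|T\setminus S|}{|T|}\leq\frac{2\sum_id(\aaa_i)}{q-1}\leq4n\theta.
\end{equation}

Let $I_1,I_2,\dots$ be the blocks, and let $\bbb^{(j)}$ be the common value of $\bbb_i$ for $i\in I_j$. Put $f_j(\xi)=\prod_{i\in I_j}g(\eta_i\xi^{\mu_i})^{c_i}$, so that
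$$
\Phi(\chi)^\ccc=\chi\Big(\prod_i\ttt_i^{c_i}\Big)\prod_jf_j(\chi^{\bbb^{(j)}}).
$$
Number the blocks so that $\dv f_j\neq0$ exactly for $1\leq j\leq s$. Applying Proposition \ref{onevar}(2) to the other blocks, we see that $\Phi^\ccc$ agrees on $S$ with a function
$$
F(\chi)=\kappa\,\chi(\ttt)\prod_{j=1}^sf_j(\chi^{\bbb^{(j)}}),\qquad\kappa\in S^1,\quad\ttt\in(k^\times)^r.
$$

If $s=0$, then $\ttt=\prod_i(\ttt_iw_i^{\aaa_i})^{c_i}$. So $F$ is constant if $\ccc\in L$, which is the first assertion. If $s=0$ and $\ccc\notin L$, then $\EE_TF=0$.

Suppose now that $s\geq1$. We may assume that $Y=Y_{\bbb^{(1)}}$ is the largest of the groups $Y_{\bbb^{(j)}}$ with $j\leq s$. Its index $d=d(\bbb^{(1)})$ satisfies $d\,\Lambda(f_1)/\sqrt q\leq\|\ccc\|\theta$. Let $N_j$ be the kernel of $\chi\mapsto\chi^{\bbb^{(j)}}$.

If $s=1$, then $\EE_TF=0$ unless $\chi\mapsto\chi(\ttt)$ is trivial on $N_1$, in which case it descends to a character of $Y$. Either way, Proposition \ref{onevar}(1) gives $|\EE_TF|\leq3\|\ccc\|\theta$.

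If $s\geq2$, we apply Lemma \ref{cs}, including $\kappa\chi(\ttt)$ in the first factor. One difference turns $\kappa\chi(\ttt)$ into a constant of modulus $1$, so
$$
|\EE_TF|^{2^{s-1}}\leq\EE_{\xi_2\in Z_2,\dots,\xi_s\in Z_s}\,|\EE_Y\,\Delta_{\xi_2}\cdots\Delta_{\xi_s}f_1|,
$$
where $Z_j=\{h^{\bbb^{(1)}}\mid h\in N_j\}$. By the maximality of $Y$, the group $Z_j$ is cyclic of order $\rho(\bbb^{(1)},\bbb^{(j)})$.

Replacing $\xi$ by $\xi\xi_j$ in a Gauss monomial replaces each $\eta_i$ by $\eta_i\xi_j^{\mu_i}$, and so multiplies the divisor by $[\xi_j]$. Therefore $\Delta_{\xi_2}\cdots\Delta_{\xi_s}f_1$ is a Gauss monomial of length $2^{s-1}\Lambda(f_1)$ with divisor
$$
(\dv f_1)\prod_{j=2}^s([\xi_j]-1).
$$
By Lemma \ref{nonzero}(1), there is $1\leq m\leq\sum_{i\in I_1}\nu_i$ such that this divisor is non-zero unless $\xi_j^m=\one$ for some $j$. For each $j$, this happens for a proportion at most $m/|Z_j|\leq n\theta$ of the $\xi_j\in Z_j$. We bound these terms by $1$ and the others by Proposition \ref{onevar}(1), and get
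$$
|\EE_TF|^{2^{s-1}}\leq n^2\theta+3\cdot2^{s-1}\|\ccc\|\theta.
$$

We may assume that $\|\ccc\|\theta\leq1$, since otherwise the estimate of the theorem is trivial. As $s\leq n$, in all cases with $\ccc\notin L$ we have $|\EE_TF|\ll_n(\|\ccc\|\theta)^{2^{1-n}}$. The theorem follows from \eqref{ST}.\qed

\section{Proof of Theorem \ref{small}}\label{proofsmall}

We may assume that $A\leq\sqrt q$. Since $d(\aaa_i)\leq A$, passing between $S$ and $T$ costs at most $2nA/(q-1)$ by \eqref{ST}. If every block has zero divisor, the case $s=0$ above gives the result.

Otherwise, let $I$ be a block with $D=\sum_{i\in I}c_i\vvv_i\neq0$. After permuting the variables, its vector is $(b,\bbb')$ with $b\neq0$. Write $\chi=(\xi,\chi')$, $\aaa_i=(a_{i1},\aaa_i')$ and $\eta_i'=\eta_i\chi'^{\aaa_i'}$. For fixed $\chi'$, the function $\xi\mapsto\Phi(\xi,\chi')^\ccc$ is the product of a constant of modulus $1$, a character of $X$, and the Gauss monomial
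$$
f_{\chi'}(\xi)=\prod_{i:\,a_{i1}\neq0}g(\eta_i'\xi^{a_{i1}})^{c_i},
$$
which has length at most $\|\ccc\|A$. The indices in $I$ contribute to the coefficient of $[\zeta]$ in $\dv f_{\chi'}$ exactly $\sgn(b)$ times the coefficient of $[\zeta^b\chi'^{-\bbb'}]$ in $D$. Since $\Char_k$ is divisible, this contribution is non-zero for some $\zeta$.

Hence, if $\dv f_{\chi'}=0$, there are $\zeta$, $i\in I$ and $j\notin I$ with $\zeta^{a_{i1}}=\eta_i'$ and $\zeta^{a_{j1}}=\eta_j'$. Eliminating $\zeta$ gives
$$
\chi'^{\,a_{j1}\aaa_i'-a_{i1}\aaa_j'}=\eta_j^{a_{i1}}\eta_i^{-a_{j1}}.
$$
The exponent on the left is non-zero, because $a_{i1}\neq0$ and $\aaa_i,\aaa_j$ are not proportional. Its entries are bounded by $2A^2$. So $\dv f_{\chi'}=0$ for a proportion at most $2n^2A^2/(q-1)$ of the $\chi'$. Proposition \ref{onevar}(1) applies to all other $\chi'$, and
$$
|\Sigma(\ccc)|\leq\frac{3\|\ccc\|A}{\sqrt q}+\frac{2n^2A^2+2nA}{q-1}\ll_n\frac{\|\ccc\|A}{\sqrt q}.
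$$

For every integer $H\geq1$, the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} bounds the discrepancy by a constant depending on $n$ times
\begin{equation}\label{etk}
\frac1H+\sum_{0<\max|c_i|\leq H}\frac{|\Sigma(\ccc)|}{\prod_i\max(1,|c_i|)}.
\end{equation}
If $L=0$ and $x=A/\sqrt q\leq1/2$, this is $\ll_nH^{-1}+xH(\log2H)^{n-1}$. The choice $H=\lceil x^{-1/2}(\log(1/x))^{-(n-1)/2}\rceil$ finishes the proof.\qed

\section{Independence for almost all exponents}\label{prooflarge}

Fix a generator $\omega$ of $X$ and a divisor $d$ of $q-1$, and put $M=(q-1)/d$. The map $x\mapsto\omega^{dx}$ identifies $\ZZ/M$ with the subgroup of $X$ of index $d$. We will often use that $\Omega(\delta)\geq\min(q,2/\delta)\geq2$.

The main step is the next proposition. A correlation between $f_1(x)$ and $f_2(bx)$ is a sum along a line of $(\ZZ/M)^2$, and every such line is stable under dilation. We can therefore detect all the correlations at once with one moment over the whole plane, in which only small dilations occur.

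\begin{proposition}\label{pairs}
Let $0<\delta\leq1$. For $j=1,2$ let $f_j(x)=g(\eta_j\omega^{dx})^{c_j}$, where $\eta_j\in X$ and $1\leq|c_j|\leq1/\delta$. Then the set
$$
B=\{b\in\ZZ/M\mid|\EE_{x\in\ZZ/M}\,f_1(x)f_2(bx)|\geq\delta\}
$$
has at most $d\,\Omega(\delta)^{C_0}$ elements, where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Write $\Omega=\Omega(\delta)$. We may assume that $2/\delta\leq q$, since otherwise $\Omega\geq q$. Put
$$
h=\Big\lceil\sqrt{\log q/\log(2/\delta)}\Big\rceil,\qquad U=\lceil hq^{1/h}\rceil.
$$
Let $\mathcal U$ consist of the first $U$ primes not dividing $pM$, and let $V$ be the largest of them. For $x,y\in\ZZ/M$ define
$$
P(x,y)=|\EE_{u\in\mathcal U}\,f_1(ux)f_2(uy)|.
$$

We first bound the $2h$-th moment of $P$ from above. On expanding it, the variables $x$ and $y$ separate:
$$
\EE_{x,y}\,P(x,y)^{2h}=\EE_{u_1,\dots,u_{2h}\in\mathcal U}\prod_{j=1}^2\Big(\EE_x\prod_{l=1}^hf_j(u_lx)\overline{f_j(u_{h+l}x)}\Big).
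$$
Each inner product is a Gauss monomial in $\xi=\omega^{dx}$ of length at most $2hV/\delta$. By Lemma \ref{nonzero}(2), its divisor is non-zero unless $(u_{h+1},\dots,u_{2h})$ is a permutation of $(u_1,\dots,u_h)$. There are at most $h!\,U^h$ such tuples. Applying Proposition \ref{onevar}(1) to both factors for all other tuples, and using $Md<q$, we get
\begin{equation}\label{upper}
M\,\EE_{x,y}\,P(x,y)^{2h}\leq\frac{Mh!}{U^h}+M\Big(\frac{6dhV}{\delta\sqrt q}\Big)^2\leq1+\frac{36dh^2V^2}{\delta^2}.
\end{equation}

Next we bound the same moment from below. Every $u\in\mathcal U$ is invertible modulo $M$, so for $b\in B$
$$
\delta\leq|\EE_x\EE_{u\in\mathcal U}\,f_1(ux)f_2(ubx)|\leq\EE_x\,P(x,bx).
$$
Let $R=\sum_{e\mid M}e^{-1/2}$ and $\Gamma=(2R/\delta)^2$, and let $W$ be the set of $x\in\ZZ/M$ with $\gcd(x,M)\leq\Gamma$. Since $\EE_x\gcd(x,M)^{1/2}\leq R$, Markov's inequality shows that the complement of $W$ has density at most $\delta/2$. As $P\leq1$, we obtain $M^{-1}\sum_{x\in W}P(x,bx)\geq\delta/2$, and by H\"older's inequality
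$$
\frac1M\sum_{x\in W}P(x,bx)^{2h}\geq(\delta/2)^{2h}\qquad(b\in B).
$$
For $x\in W$ and any $y$, the equation $bx=y$ has at most $\Gamma$ solutions $b$. Summing over $b\in B$ therefore gives
\begin{equation}\label{lower}
|B|(\delta/2)^{2h}\leq\Gamma M\,\EE_{x,y}\,P(x,y)^{2h}.
\end{equation}
By \eqref{upper} and \eqref{lower},
$$
|B|\leq37d\,(2/\delta)^{2h}\,\Gamma h^2V^2\delta^{-2}.
$$

It remains to see that every factor other than $d$ is $\Omega^{O(1)}$. We have $2/\delta\leq\Omega$, and the choice of $h$ gives $(2/\delta)^{2h}\leq\Omega^4$ and $q^{1/h}\leq\Omega$. Let $w\leq2\log_2q$ be the number of primes dividing $pM$. Since $\log\Omega\gg\sqrt{\log q}$, the numbers $h$, $U$, $w$ and $\exp\sqrt w$ are all $\Omega^{O(1)}$. The $j$-th prime is at most $(j+1)^2$, so $V\leq(U+w+1)^2$. Finally, with $\pi$ running over primes,
$$
R\leq\prod_{\pi\mid M}(1-\pi^{-1/2})^{-1}\leq\exp\Big(4\sum_{j\leq w}j^{-1/2}\Big)\leq\exp(8\sqrt w).
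$$
So $V$ and $\Gamma$ are $\Omega^{O(1)}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
The hypothesis on $d$ implies $2/\varepsilon\leq q$, so $2/\varepsilon\leq\Omega(\varepsilon)$. There are at most $2/\varepsilon$ values of $c$, so we may treat each one separately. Fix $c$, and put $\delta=\varepsilon^2/2$ and $f(x)=g(\eta\omega^{dx})^c$. Note that $\Omega(\delta)=\Omega(\varepsilon)^{\sqrt2}$.

The classes $\aaa$ with $d(\aaa)=d$ are the $d\bbb$, where $\bbb\in(\ZZ/M)^r$ is \emph{unimodular}, that is, its coordinates generate $\ZZ/M$. Put $f_\bbb(\chi)=g(\eta\chi^{d\bbb})^c$. Then
$$
\langle f_\bbb,f_{\bbb'}\rangle:=\EE_T\,f_\bbb\overline{f_{\bbb'}}=\EE_{\xxx\in(\ZZ/M)^r}\,f(\bbb\cdot\xxx)\overline{f(\bbb'\cdot\xxx)}.
$$
We claim that, for each unimodular $\bbb$, the number of unimodular $\bbb'$ with $|\langle f_\bbb,f_{\bbb'}\rangle|\geq\delta$ is at most
$$
J=(4/\delta^4)^r\,d\,\Omega(\delta)^{C_0}.
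$$

The group $\mathrm{GL}_r(\ZZ/M)$ acts transitively on unimodular vectors, so we may assume that $\bbb=(1,0,\dots,0)$. Write $\bbb'=(b,\bbb'')$, let $Z\subseteq\ZZ/M$ be the subgroup generated by the coordinates of $\bbb''$, and put $f_Z(y)=\EE_{z\in Z}f(y+z)$. Then
\begin{equation}\label{inner}
\langle f_\bbb,f_{\bbb'}\rangle=\EE_x\,f(x)\overline{f_Z(bx)}=\EE_{z\in Z}\EE_x\,f(x)\overline{f(bx+z)}.
\end{equation}
Suppose that this has modulus at least $\delta$. Since $\bbb'$ is unimodular, $bx$ is uniformly distributed modulo $Z$. By the Cauchy--Schwarz inequality,
$$
\delta^2\leq\EE_y|f_Z(y)|^2=\EE_{z\in Z}\EE_y\,f(y+z)\overline{f(y)}\leq\frac1{|Z|}+\frac{6d|c|}{\sqrt q}\leq\frac1{|Z|}+\frac{\delta^2}2.
$$
Here, for $z\neq0$, we applied Proposition \ref{onevar}(1) to a Gauss monomial of length $2|c|$ with divisor $c([\eta\omega^{dz}]-[\eta])\neq0$.

So $|Z|\leq2/\delta^2$. Thus $Z$ lies in the set of elements of $\ZZ/M$ of order at most $2/\delta^2$, which has at most $4/\delta^4$ elements. By \eqref{inner}, some $z\in Z$ satisfies $|\EE_xf(x)\overline{f(bx+z)}|\geq\delta$. There are at most $(4/\delta^4)^r$ possibilities for $(\bbb'',z)$. For each of them, Proposition \ref{pairs} with $\eta_2=\eta\omega^{dz}$ and $c_2=-c$ leaves at most $d\,\Omega(\delta)^{C_0}$ values of $b$. This proves the claim.

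We finish with the large values argument of Hal\'asz and Montgomery \cite{Mo}. Let $\mathcal B$ be the set of unimodular $\bbb$ with $|\EE_Tf_\bbb F|\geq\varepsilon$. For suitable $\kappa_\bbb\in S^1$,
$$
\varepsilon^2|\mathcal B|^2\leq\Big|\EE_T\,F\sum_{\bbb\in\mathcal B}\kappa_\bbb f_\bbb\Big|^2\leq\sum_{\bbb,\bbb'\in\mathcal B}|\langle f_\bbb,f_{\bbb'}\rangle|\leq J|\mathcal B|+\frac{\varepsilon^2}2|\mathcal B|^2.
$$
Hence $|\mathcal B|\leq2J/\varepsilon^2\leq d\,\Omega(\varepsilon)^{O_r(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
Let $\varepsilon=(\delta/2)^{C_1}$. If $|\Sigma(\ccc)|\leq2\varepsilon$ whenever $0<\max|c_i|\leq1/\varepsilon$, then \eqref{etk} bounds the discrepancy by $O_n(\varepsilon(\log(2/\varepsilon))^n)$. We choose $C_1=C_1(n)$ so that this is at most $\delta$.

If $\varepsilon^5\sqrt q<48n$, then $\log q\ll_n\log(2/\delta)$. In that case $\Omega(\delta)^C\geq q^r$ for large $C$, and there is nothing to prove. Otherwise $2n/(q-1)\leq\varepsilon$, and by \eqref{ST} it is enough to have $|\EE_T\Phi^\ccc|\leq\varepsilon$ for all $\ccc$ as above.

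Fix such a $\ccc$, and let $i$ be the largest index with $c_i\neq0$. If $i=1$, the case $s=1$ of Section \ref{proofmain} gives $|\EE_T\Phi^\ccc|\leq3|c_1|/\sqrt q\leq\varepsilon$ for every tuple. If $i\geq2$, fix all $\aaa_j$ with $j\neq i$. Then $\Phi(\chi)^\ccc=g(\eta_i\chi^{\aaa_i})^{c_i}F(\chi)$, where $F$ does not depend on $\aaa_i$. By Theorem \ref{large} with $d=1$, the required bound fails for at most $\Omega(\varepsilon)^{O_r(1)}$ values of $\aaa_i$. We conclude by summing over the at most $(3/\varepsilon)^n\leq\Omega(\varepsilon)^{2n}$ vectors $\ccc$, since $\Omega(\varepsilon)\leq\Omega(\delta)^{O_n(1)}$.
\end{proof}

\section{Sharpness of the ranges}

We end with three examples. In all of them the $\eta_i$ are trivial, the decomposition is the standard one, and the linear independence hypothesis of \cite{RL} holds, so that $L=0$. Fix $p$ and an arbitrarily large integer $e$ prime to $p$.

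First let $q=Q^2$, where $Q\equiv1\pmod e$ is a power of $p$. Take $n=r=1$, $\ttt_1=1$ and $a=(Q-1)/e$, so that $\theta=A/\sqrt q<1/e$. The character $\xi=\chi^a$ is uniformly distributed in the subgroup of order $e(Q+1)$. If $\xi\neq\one$ and $\xi^{Q+1}=\one$, then $\xi$ is trivial on $\mathbb F_Q^\times$, and \eqref{elem} gives
$$
G(\xi)^2=G(\xi)G(\xi^Q)=G(\xi)G(\bar\xi)=q,
$$
as in Stickelberger's classical evaluation. So $\Phi(\chi)=\pm1$ for a proportion at least $1/e-o(1)$ of $S$ as $Q\to\infty$, and equidistribution fails. Therefore $A=o(\sqrt q)$ cannot be replaced by $A\leq\delta\sqrt q$ for any $\delta>0$, even over the extensions of one fixed field. This example needs $q$ to be a square, and we do not know the correct range for prime $q$.

Next let $q\equiv1\pmod e$, and take $n=r=2$, $\ttt_i=\one$, $\aaa_1=(1,0)$ and $\aaa_2=(1,(q-1)/e)$. The first term in the definition of $\theta$ is $q^{-1/2}$, and the second is $1/e$. The two coordinates of $\Phi(\chi)$ coincide for a proportion at least $1/e-o(1)$ of $S$. So in Corollary \ref{criterion} it is not enough for the second term to be bounded by a small constant either.

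Finally let $q=Q^2$, $n=r=1$, and let $a$ be any positive divisor of $Q-1$. Choose $x_0\in k^\times$ with trace zero over $\mathbb F_Q$, and take $\ttt_1=x_0^{-a}$. The $a$ solutions of $x^a=x_0^a$ lie in $x_0\mathbb F_Q$, where $\psi$ is trivial. By orthogonality,
$$
\sum_{\chi\in X}\chi(\ttt_1)G(\chi^a)=-(q-1)\sum_{x^a=x_0^a}\psi(x)=-a(q-1).
$$
Each of the $a$ characters outside $S$ contributes $1$, so
$$
|\Sigma(1)|=\frac{a\sqrt q}{q-1-a}\geq\frac A{\sqrt q}.
$$
Thus the dependence on $A$ and $q$ in the first estimate of Theorem \ref{small} cannot be improved.

\end{document}
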